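\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\sect}[1]{\section{#1}\setcounter{equation}{0}}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\Co}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\Hc}{H^\infty_{\rm comp}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{D}[Th]{Definition}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[Banach-valued Cohomology by Duality]{Banach-valued Cohomology of the
Maximal Ideal Space of $H^\infty$ by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bounded holomorphic function, maximal ideal space,
$\bar\partial$-equation, cohomology, corona theorem}
\subjclass[2020]{Primary 30H05. Secondary 30H80, 46J15}

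\begin{abstract}
We give short proofs of two theorems of Brudnyi. The first says that the sheaf
of Banach-valued holomorphic functions on the maximal ideal space
$M(H^\infty)$ has no cohomology in positive degrees. The second identifies with
$M(H^\infty)\times M(A)$ the maximal ideal space of the algebra of holomorphic
functions on the disk with relatively compact images in a commutative Banach
algebra $A$. Both follow from one $\bar\partial$-equation, which we solve by
Wolff's duality method using the maximum principle and the Hahn--Banach
theorem. Gleason parts, interpolating sequences, Carleson measures and
dimension theory are not used.
\end{abstract}

\maketitle

\sect{Formulation of Main Results}

\subsection{}
Let $H^\infty$ be the algebra of bounded holomorphic functions on the unit disk
$\Di$, and let $M=M(H^\infty)$ be its maximal ideal space, the compact space of
its characters with the weak$^*$ topology. We regard $\Di$ as an open subset of
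$M$, and elements of $H^\infty$ as continuous functions on $M$. By Carleson's
corona theorem \cite{C}, $\Di$ is dense in $M$.

In what follows $B$ is an arbitrary complex Banach space. For open
$W\subset\Di$ we write $\Hc(W;B)$ for the space of holomorphic maps $W\to B$
with relatively compact images, and we put $\Hc(B):=\Hc(\Di;B)$.

\begin{D}[\cite{Br1}]
For open $U\subset M$, the space $\mathcal O(U;B)$ consists of the continuous
maps $U\to B$ that are holomorphic on $U\cap\Di$. These spaces form a sheaf
$\mathcal O^B$ on $M$.
\end{D}

Our purpose is to give a simple proof of the following theorem of Brudnyi
\cite[Th.~1.4]{Br1} on \v Cech cohomology. (Statement numbers in \cite{Br1}
refer to its arXiv version.)

\begin{Th}\label{main}
$H^k(M;\mathcal O^B)=0$ for every $k\ge1$ and every complex Banach space $B$.
\end{Th}

Along the way we obtain a short proof of an extension result due to Su\'arez
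\cite[Th.~3.2]{S1} for $B=\Co$ and to Brudnyi \cite[Prop.~1.3]{Br1} in general.

\begin{Proposition}\label{ext}
If $U\subset M$ is open, then every $g\in\Hc(U\cap\Di;B)$ extends to an element
of $\mathcal O(U;B)$.
\end{Proposition}

\subsection{}
Let $A$ be a commutative unital complex Banach algebra with maximal ideal space
$M(A)$. Then $\Hc(A)$ is a Banach algebra under the supremum norm, and its
elements extend continuously to $M$ (Lemma \ref{gelfand}). The other principal
result of \cite{Br1}, Theorem 1.10 there, is the following corona theorem.

\begin{Th}\label{corona}
{\rm (a)} Suppose that $F_1,\dots,F_m\in\Hc(A)$ and $\delta>0$ satisfy
\begin{equation}\label{cond}
\max_i|\xi(F_i(z))|\ge\delta\quad\text{for all}\quad z\in\Di,\ \xi\in M(A).
\end{equation}
Then $\sum_iF_iG_i=1$ for some $G_1,\dots,G_m\in\Hc(A)$.

{\rm (b)} The formula $\iota(x,\xi)(F):=\xi(F(x))$ defines a homeomorphism
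$\iota$ of $M\times M(A)$ onto $M(\Hc(A))$.
\end{Th}

For $A=\Co$ part (a) is Carleson's theorem. We prove Theorem \ref{corona} in
Section~5 without using the density of $\Di$ or anything from Section~4. So
even the corona theorem need not be assumed, and the paper depends only on
textbook complex and functional analysis.

\subsection{}
The proof of Theorem \ref{main} in \cite{Br1} starts from Hoffman's description
\cite{H} of the union $M_a$ of the nontrivial Gleason parts. It realizes $M_a$
inside a bundle with Stone--\v Cech fibre over a compact Riemann surface, and it
solves $\db$-equations supported in $M_a$ by means of interpolating Blaschke
products. It then invokes three theorems of Su\'arez \cite{S1,S2}: the set
$M\setminus M_a$ is totally disconnected, $\dim M=2$, and Proposition \ref{ext}
holds for scalar functions. The degrees $k=1$, $k=2$ and $k\ge3$ require
separate arguments.

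Later Brudnyi \cite{Br2} constructed the solution operator directly on the
disk, with explicit bounds. This is the most direct earlier approach known to
us; see \cite{Br3,BW} for its recent applications. It still rests on
interpolating Blaschke products, and the partitions of unity that go with it
still come from the theorems of Hoffman and Su\'arez, see
\cite[Sect.~3]{Br3}.

Here the partitions of unity are simply smooth functions of finitely many
elements of $H^\infty$. They lead to equations
\[
\db u=g\,\varphi\,\db\chi,
\]
where $\varphi,\chi$ are scalar functions of this kind and $g$ is $B$-valued and
holomorphic near the support of $\varphi$. The Littlewood--Paley estimate on
which Wolff's method relies fails for Banach-valued functions, and duality is
set aside in \cite{Br1} as unsuited to infinite-dimensional targets. Our main
observation is that no estimate of $g'$ is needed. If $h$ is a holomorphic
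$B^*$-valued test function, then $\langle h,g\rangle$ is a \emph{scalar}
holomorphic function, it is dominated by an outer function, and a scalar
estimate applies to it. Measuring $h$ by the support function of a compact
convex set forces the solution to have a relatively compact image. The same
equation handles all degrees $k\geq 1$ at once.

The individual devices are borrowed. The duality scheme is Wolff's, see
\cite[Ch.~VIII.2]{Ga}. The identity $sf'=(sf)'-s'f$ replaces Carleson measures
as in Gamelin's account \cite{Gam} of that proof. Subharmonic majorants, and
scalar outer functions attached to vector-valued test functions, are familiar
from the matrix corona problem, see, e.g., Treil and Wick \cite{TW}. The
algebraic corrections in Sections~4 and~5 are those of H\"ormander \cite{Ho},
and the passage from local to global B\'ezout identities follows \cite{Br1}.
Unlike the operators of \cite{Br1,Br2}, our solution of the $\db$-equation is
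not explicit, and it requires a holomorphic coefficient $g$.

\sect{Auxiliary Results}

\subsection{Smooth functions on $M$}
For a tuple $f=(f_1,\dots,f_n)\in(H^\infty)^n$ we denote by $|f|$ and $|f'|$
the pointwise Euclidean norms. By the definition of the weak$^*$ topology, if
$U\subset M$ is open and $x\in U$, then there is a tuple $f$ with
\begin{equation}\label{nbhd}
f(x)=0\quad\text{and}\quad\{y\in M\,;\,|f(y)|\le1\}\subset U.
\end{equation}

Let $\mathcal S\subset C(M)$ be the set of all functions $\alpha\circ f$, where
$f\in(H^\infty)^n$, $\alpha\in C^\infty(\Co^n)$ and $n\ge1$. A smooth function
of finitely many elements of $\mathcal S$ again lies in $\mathcal S$. Supports
of elements of $\mathcal S$ are always taken in $M$, so they are compact.

On $\Di$ we write $\partial=\partial/\partial z$, $\db=\partial/\partial\bar z$
and $\Delta=\partial\db$. Since $f$ is bounded and holomorphic, the chain rule
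gives, for $\tau=\alpha\circ f$,
\begin{equation}\label{chain}
|\partial\tau|+|\db\tau|\le C|f'|,\qquad|\Delta\tau|\le C|f'|^2
\quad\text{on }\Di.
\end{equation}

\begin{Lm}\label{partition}
For a finite open cover $(U_j)$ of $M$ there are
$\varphi_j,\eta_j\in\mathcal S$ with supports in $U_j$ such that
$\sum_j\varphi_j=1$ and $\eta_j=1$ on $\supp\varphi_j$.
\end{Lm}

\begin{proof}
Let $K\subset U$ with $K$ compact and $U$ open. By \eqref{nbhd} and compactness,
a finite sum of bump functions gives a nonnegative $\tau\in\mathcal S$ that is
supported in $U$ and positive on $K$. Composing $\tau$ with a smooth function
that vanishes at $0$ and equals $1$ on $\tau(K)$, we may assume that $\tau=1$
on $K$. Apply this to compact sets $K_j\subset U_j$ covering $M$ to get
$\tau_j$, and put $\varphi_j:=\tau_j/\sum_i\tau_i$. Apply it again to
$\supp\varphi_j\subset U_j$ to get $\eta_j$.
\end{proof}

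\subsection{Compact images}
We use three standard facts. A relatively compact subset of $B$ lies in a
compact absolutely convex set (Mazur). A weakly holomorphic map into $B$ is
holomorphic (Dunford). If $\omega:\Co\to B$ is smooth with compact support,
then its Cauchy transform is a smooth solution of $\db u=\omega$.

For a nonempty compact absolutely convex set $Q\subset B$ put
\[
p(\ell)=p_Q(\ell):=\max_{b\in Q}|\ell(b)|,\qquad\ell\in B^*.
\]

\begin{Lm}\label{bipolar}
Let $L$ be a linear functional on $B^*$ with $|L|\le Cp$, where $C>0$. Then $L$
is evaluation at a unique point of $CQ$.
\end{Lm}

\begin{proof}
Clearly $L\in B^{**}$. The set $CQ$ is absolutely convex and weak$^*$ compact
in $B^{**}$. If $L\notin CQ$, the separation theorem gives $\ell\in B^*$ with
$|L(\ell)|>Cp(\ell)$, a contradiction.
\end{proof}

\begin{Lm}\label{gelfand}
Every $F\in\Hc(B)$ has an extension in $\mathcal O(M;B)$ such that
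$\ell(F(x))=x(\ell\circ F)$ for all $x\in M$ and $\ell\in B^*$.
\end{Lm}

\begin{proof}
Choose $Q\supset F(\Di)$. Since
$|x(\ell\circ F)|\le\|\ell\circ F\|_\infty\le p(\ell)$, Lemma \ref{bipolar}
defines $F(x)\in Q$. The resulting map $M\to Q$ is weakly continuous, and the
weak and norm topologies agree on the compact set $Q$.
\end{proof}

\sect{$\db$-equations with Holomorphic Coefficients}

\subsection{}
In this section we fix $\varphi,\chi\in\mathcal S$ and an open set
$U\subset M$ containing $\supp\varphi$. We set $E:=\Di\cap\supp\varphi$. If a
smooth function on $U\cap\Di$ is multiplied by $\varphi$, the product is
extended by zero to a smooth function on $\Di$.

\begin{Th}\label{dbar}
Let $g:U\cap\Di\to B$ be holomorphic, and let $g(E)$ be relatively compact.
Then the equation
\begin{equation}\label{eq}
\db u=g\,\varphi\,\db\chi
\end{equation}
has a solution $u\in C^\infty(\Di;B)$ with relatively compact image.
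\end{Th}

The hypothesis holds, in particular, for every $g\in\mathcal O(U;B)$.

\subsection{}
We begin with the scalar estimate. For a disk $D=\{|z|<r\}$, $0<r<1$, let $m$
be normalized arc length on $\partial D$. Let $Pv(z):=\int P_z\,v\,dm$ be the
Poisson integral of $v|_{\partial D}$, with kernel
\begin{equation}\label{poisson}
P_z(\zeta)=\sum_{n\ge0}z^n\zeta^{-n}+\sum_{n\ge1}(\bar z/r^2)^n\zeta^n,
\qquad z\in D,\ \zeta\in\partial D.
\end{equation}

\begin{Lm}\label{scalar}
There is $C_0>0$, depending only on $\varphi$ and $\chi$, with the following
property. Let $\rho\in C(\bar D)$ be positive, with $\log\rho$ harmonic in $D$.
Let $\gamma:U\cap\Di\to\Co$ be holomorphic, with $|\gamma|\le\rho$ on
$E\cap D$. If $v\in C(\bar D)\cap C^\infty(D)$ satisfies
$\db v=\gamma\,\varphi\,\db\chi$ in $D$, then
\[
|v-Pv|\le C_0\,P\rho\quad\text{in }D.
\]
\end{Lm}

\begin{proof}
Write $\varphi$ and $\chi$ as smooth functions of one tuple $f$. All constants
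below depend only on these representations. Take a holomorphic function $s$ on
$D$ with $|s|^2=\rho$, and put $q:=\gamma/s$. Then $|q|\le|s|$ on $E\cap D$. On
this set
\[
\Delta v=(q's+qs')\,\varphi\,\db\chi+qs\,\partial(\varphi\,\db\chi),
\]
so \eqref{chain} gives
\begin{equation}\label{one}
\begin{split}
|\Delta v|&\le C\bigl(|\varphi q'|\,|sf'|+|s'|\,|sf'|+|sf'|^2\bigr)\\
&\le C'\bigl(|\varphi q'|^2+|s'|^2+|sf'|^2\bigr).
\end{split}
\end{equation}
We bound each of the last three terms by Laplacians. From
$\bigl|\db|\varphi|^2\bigr|\le C|\varphi|\,|f'|$ and
$\bigl|\Delta|\varphi|^2\bigr|\le C|f'|^2$ we get
\begin{equation}\label{two}
\begin{split}
\Delta|\varphi q|^2
&=|\varphi q'|^2+2\re\bigl(q'\bar q\,\db|\varphi|^2\bigr)
+|q|^2\Delta|\varphi|^2\\
&\ge\tfrac12|\varphi q'|^2-C''|sf'|^2 .
\end{split}
\end{equation}
The resulting inequalities \eqref{one} and \eqref{two} hold trivially on
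$D\setminus E$, where $\varphi$ vanishes identically. Finally, since
$sf'=(sf)'-s'f$ and $f$ is bounded,
\begin{equation}\label{three}
|s'|^2+|sf'|^2\le C\bigl(|s'|^2+|(sf)'|^2\bigr)
=C\Delta\bigl(|s|^2+|sf|^2\bigr).
\end{equation}
By \eqref{one}--\eqref{three} there are constants $C_1,C_2>0$ such that
$|\Delta v|\le\Delta\Phi$ in $D$, where
\[
\Phi:=C_1|\varphi q|^2+C_2\bigl(|s|^2+|sf|^2\bigr)
=C_1|\varphi\gamma|^2/\rho+C_2(1+|f|^2)\rho .
\]
The last expression shows that $\Phi\in C(\bar D)$ and $0\le\Phi\le C_0\rho$.
For $|\lambda|=1$ the function $\re(\lambda v)+\Phi$ is subharmonic, so it does
not exceed its Poisson integral. Therefore
\[
\re\bigl(\lambda(v-Pv)\bigr)\le P\Phi-\Phi\le C_0P\rho .\qedhere
\]
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{dbar}]
Choose a nonempty compact absolutely convex set $Q\supset g(E)$, and let
$p=p_Q$. We first solve \eqref{eq} on $D=\{|z|<r\}$, $r<1$, with values in
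$2C_0Q$.

Let $u_0$ be any smooth solution of \eqref{eq} near $\bar D$, for instance the
Cauchy transform of the right-hand side multiplied by a cutoff function. For
$\ell\in B^*$ and $\varepsilon>0$ apply Lemma \ref{scalar} with
$v=\ell\circ u_0$, $\gamma=\ell\circ g$ and the constant
$\rho=p(\ell)+\varepsilon$. Letting $\varepsilon\to0$ we get
$|\ell(u_0-Pu_0)|\le C_0p(\ell)$. By Lemma \ref{bipolar},
\begin{equation}\label{green}
(u_0-Pu_0)(D)\subset C_0Q.
\end{equation}

Next, let $h(z)=\sum_{n=1}^Nz^n\ell_n$ with $\ell_n\in B^*$. Let $\log\rho$ be
the harmonic function on $D$ with boundary values $\log(p(h)+\varepsilon)$. For
each $b\in Q$ the polynomial $\langle h(z),b\rangle$ has modulus at most $\rho$
on $\partial D$. The same is true in $D$, because the logarithm of its modulus
is subharmonic. Taking $b=g(z)$ we see that the holomorphic function
$\gamma:=\langle h,g\rangle$ satisfies $|\gamma|\le\rho$ on $E\cap D$. So Lemma
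\ref{scalar} applies to $v:=\langle h,u_0\rangle$. As $v(0)=0$, its conclusion
at $z=0$ gives, when $\varepsilon\to0$,
\begin{equation}\label{dual}
\Bigl|\int\langle h,u_0\rangle\,dm\Bigr|\le C_0\int p(h)\,dm .
\end{equation}

The right-hand side of \eqref{dual} is a seminorm on the algebraic tensor
product $C(\partial D)\otimes B^*$. By the Hahn--Banach theorem there is a
linear functional $\Lambda$ on this space such that
\begin{gather}
|\Lambda(\psi\ell)|\le C_0\,p(\ell)\int|\psi|\,dm,
\qquad\psi\in C(\partial D),\ \ell\in B^*,\label{bound}\\
\Lambda(\zeta^n\ell)=\int\zeta^n\,\ell(u_0)\,dm,
\qquad n\ge1,\ \ell\in B^*.\label{agree}
\end{gather}
By \eqref{bound} and Lemma \ref{bipolar}, the formula
$\ell(w(z)):=\Lambda(P_z\ell)$ defines a map $w:D\to C_0Q$. Insert the series
\eqref{poisson}; by \eqref{bound}, $\Lambda$ can be applied term by term. In
the difference $w-Pu_0$ the powers of $\bar z$ cancel by \eqref{agree}, leaving
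\[
\ell\bigl(w(z)-Pu_0(z)\bigr)=\sum_{n\ge0}z^n
\Bigl(\Lambda(\zeta^{-n}\ell)-\int\zeta^{-n}\,\ell(u_0)\,dm\Bigr).
\]
Thus $w-Pu_0$ is holomorphic in $D$. Hence $u_r:=u_0-Pu_0+w$ is a smooth
solution of \eqref{eq} in $D$, and by \eqref{green} its values lie in $2C_0Q$.

It remains to let $r\to1$. Extend each $u_r$ to $\Di$ by zero. By Tychonoff's
theorem the net $(u_r)$ has a cluster point $u$ in the compact space
$(2C_0Q)^{\Di}$. Fix $t<1$ and $\ell\in B^*$. The functions $\ell(u_r-u_t)$,
$r>t$, are holomorphic and uniformly bounded on $\{|z|<t\}$, so $\ell(u-u_t)$
is holomorphic there by Montel's theorem. Therefore $u-u_t$ is holomorphic on
$\{|z|<t\}$ for every $t<1$, and $u$ is the required solution.
\end{proof}

\sect{Proofs of Proposition \ref{ext} and Theorem \ref{main}}

\subsection{Proof of Proposition \ref{ext}}
Since $U\cap\Di$ is dense in $U$, it suffices to show that $g$ has a limit at
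each $x\in U$. Take $f$ as in \eqref{nbhd}. Choose smooth functions
$\alpha,\beta$ on $\Co^n$ such that $\alpha$ is supported in $\{|w|<1\}$ and
equals $1$ near $0$, while $\beta$ is supported in $\{0<|w|<1\}$ and equals $1$
on $\supp d\alpha$. The functions
\[
\chi:=\alpha(f),\qquad\psi_j:=\beta(f)\,\bar f_j/|f|^2
\]
belong to $\mathcal S$, are supported in $U$, and satisfy
$\sum_jf_j\psi_j\,\db\chi=\db\chi$. Theorem \ref{dbar} provides $u_j$ with
relatively compact images such that $\db u_j=g\,\psi_j\,\db\chi$. Then
\[
F:=\chi g-\sum_jf_ju_j\in\Hc(B),
\]
so $F$ extends continuously to $M$ by Lemma \ref{gelfand}. At points of $\Di$
near $x$ we have $g=F+\sum_jf_ju_j$. Since the $u_j$ are bounded and $f(x)=0$,
it follows that $g(z)\to F(x)$ as $z\to x$.\qed

\subsection{Proof of Theorem \ref{main}}
Let $k\ge1$, and let $c$ be a $k$-cocycle of $\mathcal O^B$ on an open cover
$(U_j)$ of $M$, which we may assume finite. Take $\varphi_j,\eta_j$ from Lemma
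\ref{partition}. We show that $c$ is a coboundary on the refinement
$V_j:=\{\varphi_j\ne0\}$.

For $I=(i_0,\dots,i_q)$ let $U_I$ and $V_I$ be the corresponding intersections,
and put $\eta_I:=\eta_{i_0}\cdots\eta_{i_q}$. We allow $q=-1$, with
$U_\emptyset=V_\emptyset=M$ and $\eta_\emptyset=1$. Consider cochains $a=(a_I)$
with $a_I\in C^\infty(U_I\cap\Di;B)$. Their \v Cech differential $\delta$,
which in degree $-1$ is restriction, commutes with $\db$. The usual homotopy
\[
(Ta)_I:=\sum_j\varphi_j\,a_{jI}
\]
satisfies $\delta T+T\delta={\rm id}$ in all degrees $q\ge0$.

Put $a:=Tc$ and $\omega:=T\db a$. Then $\delta a=c$, so
$\delta\db a=\db c=0$, and hence $\delta\omega=\db a$. The cochain $\omega$ has
degree $k-2\geq-1$. Since $\eta_j\,\db\varphi_j=\db\varphi_j$, its components
satisfy
\[
\eta_I\,\omega_I=\sum_{i,j}c_{jiI}\cdot(\eta_j\varphi_i\eta_I)\cdot\db\varphi_j .
\]
Here $c_{jiI}\in\mathcal O(U_{jiI};B)$, and $\eta_j\varphi_i\eta_I\in\mathcal S$
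is supported in $U_{jiI}$. Applying Theorem \ref{dbar} to each summand we find
$u_I\in C^\infty(\Di;B)$ with relatively compact images such that
$\db u_I=\eta_I\omega_I$. In particular, $\db u_I=\omega_I$ on $V_I\cap\Di$.

Now put $b:=a-\delta u$. On the cover $(V_j\cap\Di)$ of $\Di$ we have
\[
\db b=\db a-\delta\omega=0\qquad\text{and}\qquad\delta b=\delta a=c.
\]
Each component $a_J=\sum_j\varphi_jc_{jJ}$ is continuous on $U_J$, which
contains the compact set $\overline{V_J}$. Therefore
$b_J\in\Hc(V_J\cap\Di;B)$. By Proposition \ref{ext}, $b_J$ extends to an
element of $\mathcal O(V_J;B)$. The identity $\delta b=c$ then holds on the
cover $(V_j)$ of $M$ by the density of $\Di$.\qed

\sect{Proof of Theorem \ref{corona}}

\begin{proof}[Proof of (a)]
Extend the $F_i$ to $M$ by Lemma \ref{gelfand}, and let $X$ be the closure of
$\Di$ in $M$. By continuity, \eqref{cond} holds with any $x\in X$ in place of
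$z$. So $F_1(x),\dots,F_m(x)$ lie in no common maximal ideal of $A$, and
$\sum_ia_iF_i(x)=1$ for some $a_i\in A$. The function $\sum_sa_sF_s$ has
invertible values near $x$, and there the functions
$g_i:=a_i(\sum_sa_sF_s)^{-1}$ satisfy $\sum_iF_ig_i=1$.

Cover $X$ by finitely many such neighbourhoods $U_j$, $j\ge1$, with solutions
$g_{ij}\in\mathcal O(U_j;A)$. Add the set $U_0:=M\setminus X$ with $g_{i0}:=0$,
and take $\varphi_j,\eta_j$ from Lemma \ref{partition}. The functions
$h_i:=\sum_j\varphi_jg_{ij}$ are continuous on $M$. On $\Di$ they satisfy
$\sum_iF_ih_i=1$, hence $\sum_iF_i\db h_i=0$, and
\[
h_i\,\db h_s=\sum_{j,l}g_{ij}g_{sl}\cdot(\varphi_j\eta_l)\cdot\db\varphi_l .
\]
Theorem \ref{dbar}, applied on the sets $U_j\cap U_l$, gives
$b_{is}\in C^\infty(\Di;A)$ with relatively compact images such that
$\db b_{is}=h_i\,\db h_s$. The functions
\[
G_i:=h_i+\sum_s(b_{is}-b_{si})F_s
\]
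have relatively compact images, and $\sum_iF_iG_i=1$ by antisymmetry. They are
holomorphic, since
\[
\db G_i=\db h_i+h_i\sum_sF_s\,\db h_s-(\db h_i)\sum_sF_sh_s=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
By Lemma \ref{gelfand}, $\iota(x,\xi)(F)=x(\xi\circ F)$, so $\iota(x,\xi)$ is a
character. Its restrictions to $H^\infty\cdot1$ and to the constant functions
are $x$ and $\xi$, so $\iota$ is injective. It is continuous because each $F$
is norm continuous on $M$ and characters have norm at most $1$.

Suppose that a character $\theta$ lies outside the image of $\iota$. For each
point of the image some element of $\ker\theta$ does not vanish at that point.
By compactness there are $F_1,\dots,F_m\in\ker\theta$ satisfying \eqref{cond}.
Then $1\in\ker\theta$ by (a), which is impossible. Thus $\iota$ is a continuous
bijection of compact Hausdorff spaces.
\end{proof}

\begin{R}
In the arXiv version of \cite{Br1}, Theorem \ref{corona} is derived from
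Theorem 1.9 there. That theorem asserts that $F$ belongs to the ideal generated
by $F_1,\dots,F_m$ whenever it does so locally on $M$. Only the case $F=1$ is
needed for the derivation, and the gluing argument above proves it. For general
$F$ the assertion fails. (We have not compared it with the journal version.)
Indeed, let $A$ be the algebra of convergent sequences indexed by $n\ge1$, and
let
\[
F_1=(z^n/n)_n,\qquad F_2=(4^{-n}/n)_n,\qquad F=(2^{-n-1}z^{n-1}/n)_n .
\]
These functions lie in $\Hc(A)$. We have $F=((2z)^{n-1})_n\,F_2$ on
$\{|z|<1/3\}$ and $F=z^{-1}(2^{-n-1})_n\,F_1$ on $\{|z|>1/4\}$, and these two
open sets cover $M$. But if $F=G_1F_1+G_2F_2$ on $\Di$, then the coefficient of
$z^{n-1}$ in the $n$th component of $G_2$ equals $2^{n-1}$, so $G_2$ is
unbounded.
\end{R}

\end{document}
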